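# A one-page proof of the uniform Fatou lemma

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniform Fatou lemma of Feinberg, Kasyanov and Zgurovsky characterizes when Fatou's inequality holds uniformly over measurable sets, for finite measures converging in total variation. We give a short, self-contained proof of the full theorem. After the limit function is truncated, the supremum over sets becomes a single integral, up to a small error. Both implications then follow from pointwise bounds on the integrand.

## 1. The theorem

Let $\mu_n$ and $\mu$ be finite measures on a measurable space $(X,\Sigma)$. Assume that $\mu_n\to\mu$ in total variation, that is,
$$
\delta_n:=\sup\Big\{\Big|\int\varphi\,d\mu_n-\int\varphi\,d\mu\Big| \;:\; \varphi:X\to[-1,1]\text{ measurable}\Big\}\longrightarrow 0 .
$$
Let $f\in L^1(\mu)$ and $f_n\in L^1(\mu_n)$ take values in $[-\infty,\infty]$. For $\varepsilon,K>0$ put
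$$
D_n=\sup_{S\in\Sigma}\Big(\int_S f\,d\mu-\int_S f_n\,d\mu_n\Big),\qquad A_n(\varepsilon)=\{f_n\le f-\varepsilon\},
$$
$$
T_n(K)=\int_{\{f_n\le -K\}}|f_n|\,d\mu_n,\qquad \tau=\lim_{K\to\infty}\sup_n T_n(K).
$$
The limit $\tau$ exists in $[0,\infty]$ because each $T_n$ is nonincreasing.

**Theorem** (Feinberg, Kasyanov and Zgurovsky [1]). *We have $D_n\to0$ if and only if*

*(i) $\mu(A_n(\varepsilon))\to0$ for every $\varepsilon>0$, and*

*(ii) $\tau=0$.*

*Moreover, (i) implies that $\liminf_k f_{n_k}\ge f$ holds $\mu$-a.e. along some subsequence.*

This is exactly the main theorem of [1]. Taking $S=\varnothing$ shows that $D_n\ge0$, so the conditions $D_n\to0$ and $\tau=0$ are, respectively,
$$
\liminf_{n\to\infty}\,\inf_{S\in\Sigma}\Big(\int_S f_n\,d\mu_n-\int_S f\,d\mu\Big)\ge0
\quad\text{and}\quad
\liminf_{K\to\infty}\,\inf_n\int_{\{f_n\le-K\}}f_n\,d\mu_n\ge0 .
$$

## 2. Previous work and what is new

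The only proof of the full theorem known to me is the original one [1]. In the arXiv version it takes four lemmas and 23 numbered displays. It proves the necessity of (i) by contradiction, and then uses (i) to prove the necessity of (ii). For sufficiency, it splits the space into three regions according to the size of $f_n$ and estimates four infima over sets, two of which are split again.

Feinberg, Kasyanov and Liang [2, Proposition 4.1] showed that $\sup_n$ can be replaced by $\limsup_n$ in (ii); see also [3, Theorem 2.10]. Their proof invokes the theorem of [1]. Related sufficient conditions of Vitali type appear in [4]. When $\mu_n=\mu$ and $f_n\ge0$, a short argument by dominated convergence is already noted in [1].

**What is new** is the proof below, which rests on the two-sided estimate (1). This estimate removes the supremum over sets and the change of measure in one step, for both implications. Sufficiency, the necessity of (i) and the necessity of (ii) then each follow from one pointwise bound on the same function.

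The proof does not invoke Fatou's lemma, the theorems of Vitali, Egorov or Radon–Nikodym, or any lemma from [1–4]. The equivalence uses only basic properties of the integral and the fact that, for a single integrable function $u$,
$$
\int_{\{|u|\ge K\}}|u|\longrightarrow0\qquad(K\to\infty). \tag{$*$}
$$
The subsequence assertion uses the first Borel–Cantelli lemma.

Truncation at $\pm K$ is a standard device, used for example in the proof of Vitali's theorem in [5, §13.7]. The proof of the necessity of (i) in [1] similarly restricts to a set on which $f$ is bounded. The observation that finitely many indices do not affect (ii) appears in [1, 2], and is reproved in (3) below.

## 3. Proof of the theorem

Fix $K,\varepsilon>0$, write $A_n=A_n(\varepsilon)$, and set
$$
g=\max\{-K,\min\{f,K\}\},\qquad h_n=(g-f_n)^+,\qquad r(K)=\int|f-g|\,d\mu .
$$
By $(*)$, both $r(K)$ and $\mu(f>K)$ tend to $0$ as $K\to\infty$. So does $T_n(K)$ for each fixed $n$. We integrate $h_n$ only against $\mu_n$, so in pointwise bounds on $h_n$ we may assume that $f_n$ is finite.

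**Reduction to one integral.** Since $|g|\le K$, every $S\in\Sigma$ satisfies
$$
\Big|\int_S f\,d\mu-\int_S g\,d\mu_n\Big|\le r(K)+K\delta_n .
$$
Also $\sup_S\int_S(g-f_n)\,d\mu_n=\int h_n\,d\mu_n$, the supremum being attained at $S=\{g>f_n\}$. Hence
$$
\Big|\,D_n-\int h_n\,d\mu_n\Big|\le r(K)+K\delta_n . \tag{1}
$$

**Sufficiency.** Assume (i) and (ii). Write
$$
g-f_n=\big[g-\max\{f_n,-K\}\big]+\big[\max\{f_n,-K\}-f_n\big].
$$
The first bracket is always at most $2K$. Outside $A_n$ it is at most $\varepsilon$, because $g\le\max\{f,-K\}$ and $f<f_n+\varepsilon$ there. The second bracket is at most $|f_n|\mathbf 1_{\{f_n\le-K\}}$. Thus
$$
h_n\le\varepsilon+2K\,\mathbf 1_{A_n}+|f_n|\,\mathbf 1_{\{f_n\le-K\}} .
$$
Integrate against $\mu_n$ and apply (1). Since $\mu_n(X)\to\mu(X)$, and $\mu_n(A_n)\le\mu(A_n)+\delta_n\to0$ by (i), we obtain
$$
\limsup_n D_n\le r(K)+\varepsilon\,\mu(X)+\sup_nT_n(K). \tag{2}
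$$
Letting $\varepsilon\to0$ and $K\to\infty$ gives $\limsup_nD_n\le\tau=0$.

**Necessity.** Assume $D_n\to0$. By (1), $\limsup_n\int h_n\,d\mu_n\le r(K)$.

On $A_n\cap\{f\le K\}$ we have $g\ge f\ge f_n+\varepsilon$, so $h_n\ge\varepsilon$. Therefore
$$
\mu(A_n)\le\mu(f>K)+\delta_n+\frac1\varepsilon\int h_n\,d\mu_n .
$$
It follows that $\limsup_n\mu(A_n)\le\mu(f>K)+r(K)/\varepsilon$. Letting $K\to\infty$ proves (i).

On $\{f_n\le-2K\}$ we have $h_n\ge|f_n|-K\ge|f_n|/2$. Therefore $\limsup_nT_n(2K)\le2r(K)$. Now for any $L\ge M>0$ and any $N$,
$$
\sup_nT_n(L)\le\sum_{n<N}T_n(L)+\sup_{n\ge N}T_n(M).
$$
Letting $L\to\infty$ and then $N\to\infty$ gives
$$
\tau\le\limsup_nT_n(M). \tag{3}
$$
With $M=2K$ this yields $\tau\le2r(K)$. Letting $K\to\infty$ proves (ii).

**The subsequence.** By (i), choose $n_1<n_2<\cdots$ with $\mu(A_{n_k}(1/k))\le2^{-k}$. By the Borel–Cantelli lemma, $\mu$-almost every point lies in only finitely many of these sets. At such a point $f_{n_k}>f-1/k$ for all large $k$, so $\liminf_kf_{n_k}\ge f$. ∎

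## 4. Two complements

Neither of the following is needed for the theorem. The first shows that the same estimates measure exactly how much the uniform inequality fails when (ii) is dropped.

**Proposition.** *In the setting of Section 1, $\limsup_nD_n\ge\tau$. If (i) holds, then $\limsup_nD_n=\tau$.*

*Proof.* Let $M>K>0$. On $\{f_n\le-M\}$ we have $h_n\ge|f_n|-K\ge(1-K/M)|f_n|$. The proofs of (1) and (3) used no assumption on $D_n$, so
$$
(1-K/M)\,\tau\le\limsup_n\int h_n\,d\mu_n\le\limsup_nD_n+r(K).
$$
Let $M\to\infty$ and then $K\to\infty$. The reverse inequality follows from (2), whose proof used only (i). ∎

For a fixed measure, $\tau$ is the modulus of uniform integrability of the negative parts $f_n^-$. Related refinements of Fatou's lemma for a fixed measure appear in [6, 7].

The second complement explains why the truncation is needed. One cannot replace $D_n$ by the integral of $(f-f_n)^+$ against either $\mu$ or $\mu_n$.

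**Example.** Let $\mu$ be Lebesgue measure on $(0,1)$ and let $f(x)=x^{-1/2}$. For $n\ge3$ define $\mu_n$ and $f_n$ as follows.

| | $(0,1/n)$ | $[1/n,\,1-1/n]$ | $(1-1/n,\,1)$ |
|---|---|---|---|
| density of $\mu_n$ | $f$ | $1$ | $0$ |
| $f_n$ | $0$ | $f$ | $-n^2$ |

Then $\delta_n\le2n^{-1/2}+n^{-1}\to0$. Also $D_n\to0$, since $D_n$ is the $\mu$-integral of $f$ over the two outer intervals. However,
$$
\int(f-f_n)^+\,d\mu\ge n\qquad\text{and}\qquad\int(f-f_n)^+\,d\mu_n=\int_0^{1/n}\frac{dx}{x}=\infty .
$$
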